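\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\phi}{\varphi}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Not}[Lem]{Notation}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\NS}{NS}

\begin{document}
\title[Picard numbers of double planes and of surfaces in $\Ps^3$]
{The Picard numbers of double planes and of surfaces in projective three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Picard number problem asks which integers between $1$ and $h^{1,1}$ are
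Picard numbers of surfaces of a given deformation type. We solve it
asymptotically for double planes: if the branch curve has degree $2m$ and may
have simple singularities, then every value up to $h^{1,1}-O(m^{3/2})$ occurs,
where $h^{1,1}=3m^2-3m+2$.

For surfaces of degree $d$ in $\Ps^3$ with rational double points we realize
every value up to $3p_g+d-1$, which is asymptotically three quarters of
$h^{1,1}$. With smooth surfaces of degree $d$ we realize every value up to
$d^2-O(d^{3/2})$.
\end{abstract}
\maketitle

\section{Introduction}\label{SecInt}

Let $X\subset\Ps^3$ be a complex quintic surface with at most rational double
points, and let $\rho(X)$ be the Picard number of its minimal resolution.
Lefschetz' bound $\rho\leq h^{1,1}$ reads
\[ 1\leq\rho(X)\leq 45. \]
Sch\"utt \cite{SchMax}, \cite{Sch} showed that all $45$ values occur. The same
question can be asked for any deformation type of surfaces; we call it the
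\emph{Picard number problem}. For $K3$ surfaces it is answered by the
surjectivity of the period map. When $p_g>1$ the period map is far from
surjective, and both producing divisor classes and excluding further ones
become difficult.

In families with unbounded $p_g$, most earlier work concerns special values of
$\rho$. Shioda \cite{Shi81}, \cite{Shi86} computed Picard numbers of surfaces
covered by Fermat surfaces. Persson \cite{Per} constructed double covers of
rational surfaces with $\rho=h^{1,1}$, among them double planes of arbitrarily
large degree. See \cite{Bea} for a survey of the case $\rho=h^{1,1}$. Lopez
\cite{Lop} and Brevik and Nollet \cite{BN} determined the class group of a very
general surface of sufficiently large degree through a given curve. We are not
aware of a result that realizes even half of the values allowed by Lefschetz'
bound, either for double planes or for surfaces in $\Ps^3$ of large degree.

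We study these two series. As in \cite{Per} and \cite{Sch} we allow rational
double points, and $\rho$, $p_g$ and $h^{1,1}$ refer to the minimal resolution.
By simultaneous resolution, this is a deformation of a smooth member of the same
family. For a positive integer $n$ set
\[ s(n):=\min\{s\geq 0\colon s(s+1)/2\geq n\}\leq\lceil\sqrt{2n}\,\rceil. \]

\subsection{Double planes}\label{ssDouble}
A double plane with branch curve of degree $2m$ has $p_g=\binom{m-1}{2}$ and
$h^{1,1}=3m^2-3m+2$. Our first result shows that, asymptotically, Lefschetz'
bound is the only restriction on its Picard number.

\begin{Thm}\label{ThmDouble}
Let $m\geq 10$. Every integer $\rho$ with
\[ 1\leq\rho\leq (3m^2-3m+2)-m\cdot s(m-1) \]
is the Picard number of a double plane whose branch curve has degree $2m$ and
has only singularities of type $A$.
\end{Thm}

In particular, the proportion of the integers in $[1,h^{1,1}]$ that occur tends
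to $1$. Most of the branch curves that we use have the form
\begin{equation}\label{eqConic}
a^2+b^2+c^2-2ab-2bc-2ca=0,
\end{equation}
with $a,b,c$ forms of degree $m$. The choice $(a,b,c)=(x^m,y^m,z^m)$ is the
curve underlying Persson's examples. We lower the three exponents independently,
which changes $\rho$ in steps of size about $m$, and fill the steps by imposing
contact conditions on $a$. See Section~\ref{SecDouble}.

\subsection{Surfaces in $\Ps^3$}\label{ssSpace}
A surface of degree $d$ has $p_g=\binom{d-1}{3}$ and
$h^{1,1}=d(2d^2-6d+7)/3$, so that $h^{1,1}/p_g$ tends to $4$.

\begin{Thm}\label{ThmRDP}
Let $d\geq 5$. Every integer $\rho$ with
\[ 1\leq\rho\leq 3\binom{d-1}{3}+d-1 \]
is the Picard number of a surface of degree $d$ in $\Ps^3$ with only
singularities of type $A$.
\end{Thm}

The singularities lie at the nodes of a plane section. This way of producing
many $A_k$-singularities goes back to Rohn; see \cite{Labs}. The number of
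parameters is about $2m^2$ for double planes and about $d^3/6$ for surfaces in
$\Ps^3$. The ranges in Theorems~\ref{ThmDouble} and~\ref{ThmRDP} are about $3m^2$
and $d^3/2$, so they cannot be reached by imposing independent conditions.

For smooth surfaces we obtain a range of the same order of magnitude as the
Picard number of the Fermat surface, which is about $3d^2$.

\begin{Thm}\label{ThmSmooth}
Let $d\geq 4$. Every integer $\rho$ with $1\leq\rho\leq(d-1)(d-s(d-2))$ is the
Picard number of a smooth surface of degree $d$ in $\Ps^3$.
\end{Thm}

Here the new ingredient is only the choice of a configuration of lines. The
computation of $\rho$ is of the kind carried out in \cite{Lop} and \cite{BN}.

\begin{Rem}
None of these theorems solves the problem completely in a given degree. We do
not decide the last $m\cdot s(m-1)$ values for double planes, nor the last
quarter of the values for surfaces in $\Ps^3$.
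\end{Rem}

\subsection{Computing the Picard number}\label{ssMethod}
Singular points give a lower bound for $\rho$. To realize a prescribed value we
need equality, in families of very large codimension. Each of our families is a
linear system that becomes base point free on an affine threefold. We show that
the interior cohomology of the affine part of a member has irreducible
monodromy. It follows that, on a very general member, the curves at infinity
span the N\'eron--Severi group over $\Q$.

This is Lefschetz' monodromy argument. Related Noether--Lefschetz theorems for
class groups are in \cite{RS} and \cite{BN}. We deduce irreducibility from
Brylinski's theorem on the Radon transform \cite{Bry}, so that no hypothesis on
the singularities at infinity is needed.

Section~\ref{SecNot} contains notation and two elementary lemmas. The
Noether--Lefschetz statement is proved in Section~\ref{SecNL}.
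Sections~\ref{SecDouble}, \ref{SecRDP} and~\ref{SecSmooth} contain the proofs of
Theorems~\ref{ThmDouble}, \ref{ThmRDP} and~\ref{ThmSmooth} respectively.

\section{Notation}\label{SecNot}
We work over $\C$ and use the following conventions.
\begin{itemize}
\item Cohomology has rational coefficients unless stated otherwise.
\item \emph{General} means outside a proper closed subset, and \emph{very
general} means outside countably many such subsets.
\item For a projective surface $X$ with at most rational double points, $\mu(X)$
is the number of exceptional curves on the minimal resolution. A point of type
$A_n$ contributes $n$. A point of type $A_0$ is a smooth point.
\item For an irreducible variety $T$ we set $E(T):=(\cO(T)^*/\C^*)\otimes\Q$.
\end{itemize}

\begin{Lem}\label{LemLocal}
Let $0\leq n<k$ and let $\alpha,\beta,\gamma\in\C\{u,v,t\}$ with
$\gamma(0)\neq0$. The germ
\[ uv=t^k(\alpha u+\beta v+\gamma t^n) \]
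is of type $A_{k+n-1}$.
\end{Lem}
\begin{proof}
For $k=1$ the germ is smooth. Otherwise give $u,v,t$ the weights
$1/2,1/2,1/(k+n)$. Since $n<k$, the monomials $t^ku$ and $t^kv$ have weight
greater than $1$. The equation is therefore semi-quasihomogeneous with principal
part $uv-\gamma(0)t^{k+n}$.
\end{proof}

Let $Z\subset\Ps^2$ be a finite subscheme and $L$ a line. The \emph{residual
scheme} $Z'$ of $Z$ with respect to $L$ is defined by the ideal sheaf
$(\cI_Z:\cI_L)$. The next lemma is the basic step of the Horace method.

\begin{Lem}\label{LemHorace}
If $Z\cap L$ has length at most $t+1$ and $H^1(\cI_{Z'}(t-1))=0$, then
$H^1(\cI_Z(t))=0$.
\end{Lem}
\begin{proof}
Use the exact sequence
$0\to\cI_{Z'}(t-1)\to\cI_Z(t)\to\cI_{Z\cap L,L}(t)\to0$.
\end{proof}

\section{Hyperplane sections of affine threefolds}\label{SecNL}

\begin{Not}\label{NotSetup}
Let $V\subset\A^3$ be the complement of the zero set of a non-zero polynomial.
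Then $\Pic(V)=0$, and the distinct irreducible factors of this polynomial form a
basis of $E(V)\cong H^1(V)$. Let $\iota$ be either the identity or a fixed point
free involution of $V$, and set $U:=V/\iota$. Let $\phi\colon U\to\A^N\subset\Ps^N$
be a locally closed embedding. For a hyperplane $H\subset\Ps^N$, write $U_H$ and
$V_H$ for its preimages in $U$ and $V$.
\end{Not}

\begin{Prop}\label{PrpNL}
Assume that the following holds for general $H$.
\begin{enumerate}
\item A smooth projective model of $V_H$ has $p_g>0$.
\item If $\iota$ is not the identity, then $U_H$ is isomorphic to an open subset
of $\A^2$.
\end{enumerate}
Then for very general $H$ the restriction $E(V)\to E(V_H)$ is an isomorphism and
$\Pic(V_H)\otimes\Q=0$.
\end{Prop}

We use the following three results. Let $\check\Ps^N$ be the dual projective
space, and let $p_1,p_2$ be the projections of the incidence variety to $\Ps^N$
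and $\check\Ps^N$.

\begin{Thm}[{\cite[Part II, 1.2]{GM}}]\label{ThmGM}
Let $T$ be a smooth connected variety of dimension $n$ and $f\colon T\to\Ps^N$ a
morphism with finite fibers. For a general hyperplane $H$, the restriction
$H^i(T)\to H^i(f^{-1}(H))$ is an isomorphism for $i\leq n-2$.
\end{Thm}

\begin{Thm}[{\cite[4.1.1, 4.2.6]{Del}}]\label{ThmDel}
Let $f\colon\mathcal S\to B$ be a smooth projective morphism onto a smooth
connected quasi-projective variety. Then $R^if_*\Q$ is semisimple. The monodromy
invariant classes on a fiber are restrictions of classes on any given smooth
projective compactification of $\mathcal S$.
\end{Thm}

\begin{Thm}[{\cite[\S5]{Bry}; see also \cite[Chapter IV]{KW}}]\label{ThmBry}
Let $N\geq2$. The functor
\[ K\longmapsto R(K):={}^pH^0\bigl(Rp_{2*}\,p_1^*K[N-1]\bigr) \]
induces an equivalence between the abelian categories of perverse sheaves of
$\C$-vector spaces on $\Ps^N$ and on $\check\Ps^N$, each taken modulo the
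constant perverse sheaves. In particular, if $K$ is simple, then $R(K)$ has at
most one non-constant Jordan--H\"older factor.
\end{Thm}

\begin{proof}[Proof of Proposition~\ref{PrpNL}]
Choose a smooth projective compactification $Y$ of $V$ such that $V\to\Ps^N$
extends to a morphism on $Y$. Let $H$ be general and let $S\subset Y$ be its
preimage. By Bertini's theorem and Theorem~\ref{ThmGM}, $S$ is a smooth
irreducible surface containing $V_H$ as a dense affine open subset. Set
$D:=S\setminus V_H$.

By Theorem~\ref{ThmGM} we have $H^1(V)\cong H^1(V_H)$, so $H^1(V_H)$ is pure of
weight $2$. Since $H^1(S)$ has weight $1$ and injects into $H^1(V_H)$, it
vanishes. Hence $\Pic(S)=\NS(S)$, and both $H^1(V_H)$ and $E(V_H)$ equal the
space of linear relations among the classes of the components of $D$. This
proves the first assertion.

Let $\langle D\rangle\subset H^2(S)$ be the span of these classes and let $W_H$
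be its orthogonal complement. As $V_H$ is affine, $D$ supports a divisor of
positive self-intersection. The Hodge index theorem then gives
\[ H^2(S)=\langle D\rangle\oplus W_H. \]
Thus $\Pic(V_H)\otimes\Q$ is the space of Hodge classes in $W_H$. Moreover, $W_H$
is the image of $H^2_c(V_H)\to H^2(S)$, and $\langle D\rangle$ is the kernel of
$H^2(S)\to H^2(V_H)$. Therefore $W_H$ is isomorphic to the image of
$H^2_c(V_H)\to H^2(V_H)$.

If $\iota$ is the identity, let $\cL$ be the constant sheaf $\C$ on $U$.
Otherwise let $\cL$ be the rank one local system of order two defined by
$V\to U$. In the second case the $\iota$-invariant part of $W_H$ vanishes,
because by (2) the map $H^2_c(U_H)\to H^2(U_H)$ factors through $H^2_c(\A^2)=0$.
So in both cases
\begin{equation}\label{eqW}
W_H\otimes\C\cong\operatorname{im}\bigl(H^2_c(U_H,\cL)\to H^2(U_H,\cL)\bigr).
\end{equation}
Over a sufficiently small dense open subset $B\subset\check\Ps^N$, all the groups
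above form local systems and all the maps are maps of local systems. We claim
that the local system $W$ with fibers $W_H$ is irreducible.

Let $\overline U$ be the closure of $\phi(U)$ in $\Ps^N$, and let $K$ be the
intersection complex of $\overline U$ with coefficients in $\cL$. It is a simple
perverse sheaf on $\Ps^N$. After shrinking $B$, every $H\in B$ is transversal to
a Whitney stratification adapted to $K$. Then $K|_H[-1]$ is the intersection
complex of $\overline U\cap H$, and $R(K)[-N]$ restricts on $B$ to the local
system with fibers $IH^2(\overline U\cap H,\cL)$. The map in \eqref{eqW} factors
through this group, so $W\otimes\C$ is a subquotient of $R(K)[-N]|_B$. The
restriction of a simple perverse sheaf to an open subset is simple or zero. By
Theorem~\ref{ThmBry}, the local system $W\otimes\C$ thus has at most one
non-trivial Jordan--H\"older factor.

By Theorem~\ref{ThmDel}, $W$ is semisimple. It remains to show that it has no
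non-zero invariant class. The family of the surfaces $S$ is compactified by the
incidence variety in $Y\times\check\Ps^N$, which is a projective bundle over $Y$.
Its second cohomology group is spanned by $H^2(Y)$ and the hyperplane class of
$\check\Ps^N$, and the latter restricts to zero on $S$. So every invariant class
comes from $H^2(Y)$. Since $Y$ is rational and $\Pic(V)=0$, the space $H^2(Y)$ is
spanned by the components of $Y\setminus V$. Their restrictions lie in
$\langle D\rangle$, which meets $W_H$ in zero. This proves the claim.

For very general $H$, every Hodge class in $W_H$ remains a Hodge class under
parallel transport. Hence the Hodge classes span a local subsystem of $W$. It is
a proper subsystem, since $W_H\otimes\C$ contains $H^{2,0}(S)\neq0$. By the
claim it is zero.
\end{proof}

\begin{Cor}\label{CorRho}
In the situation of Proposition~\ref{PrpNL}, let $H$ be very general. Let $X$ be
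a projective surface with at most rational double points that contains $V_H$ as
a dense open subset. Let $D_1,\dots,D_n$ be the irreducible curves in
$X\setminus V_H$. There is an exact sequence
\begin{equation}\label{eqCl}
0\to E(V)\to\bigoplus_{i=1}^n\Q D_i\to\Cl(X)\otimes\Q\to0,
\end{equation}
and
\[ \rho(X)=\mu(X)+\dim\Cl(X)\otimes\Q=\mu(X)+n-\dim E(V). \]
\end{Cor}
\begin{proof}
Combine Proposition~\ref{PrpNL} with the localization sequence for class groups.
The minimal resolution of $X$ has $H^1=0$. Its Picard group surjects onto
$\Cl(X)$, and the kernel is freely generated by the exceptional curves.
\end{proof}

In the applications $\phi$ is given by a vector space of functions on $U$
containing $1$. Condition (1) will hold because the general $X$ has only rational
double points and is a double plane with $m\geq3$ or a surface of degree
$d\geq4$.

\section{Double planes}\label{SecDouble}
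Fix $m\geq3$. Let $x,y,z,w$ be the coordinates on $\Ps(1,1,1,m)$. We first
dispose of small Picard numbers.

\begin{Lem}\label{LemSmall}
Every integer between $1$ and $4m-5$ is the Picard number of a double plane with
branch curve of degree $2m$ and only singularities of type $A$.
\end{Lem}
\begin{proof}
Let $R(y,z)$ be a squarefree form of degree $2m-4$ that is prime to $yz$. For
$1\leq k_1,k_2\leq 2m-2$ set
\[ F:=y^2z^2R+x^{k_1}z^{2m-k_1}+x^{k_2}y^{2m-k_2}. \]
Consider the linear system spanned by $w^2-F$, $x^mw$, $x^{2m}$, $x^{2m-1}y$ and
$x^{2m-1}z$. It embeds the chart $V=\{x\neq0\}\cong\A^3$. After completing the
square, a general member $X$ is given by $w^2=F+x^{2m-1}\ell$ with $\ell$ a
general linear form.

The surface $X$ is smooth on $V$. Over the line $x=0$ it can be singular only
above $(0:0:1)$ and $(0:1:0)$. Near the first point $F+x^{2m-1}\ell$ has the
shape $y^2\cdot\mathrm{unit}+x^{k_1}\cdot\mathrm{unit}$, so the singularity has
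type $A_{k_1-1}$. Likewise the second has type $A_{k_2-1}$. The curve
$X\setminus V$ is $w^2=y^2z^2R$, which is irreducible. Corollary~\ref{CorRho},
with $\iota$ the identity, gives $\rho(X)=k_1+k_2-1$ for very general $X$.
\end{proof}

We now describe the main family. Fix integers
\[ 1\leq j,l\leq m,\qquad 2\leq k\leq m-1,\qquad r:=m-k. \]
Set $b:=y^jB$ and $c:=z^lC$, where $B$ and $C$ are general forms in $x,y,z$ of
degrees $m-j$ and $m-l$. The curve $bc=0$ has
\[ \nu:=4-\delta_{j,m}-\delta_{l,m} \]
irreducible components, where $\delta$ is the Kronecker symbol. On the line
$x=0$ the forms $b$ and $c$ have no common zero, and $b-c$ has $m$ simple zeros
$P_1,\dots,P_m$. In particular $x$ and $b-c$ are local coordinates at each $P_i$.

Choose integers $n_1,\dots,n_m$ with
\begin{equation}\label{eqni}
0\leq n_i\leq\min(k-1,r-i)\ \text{ for } i<r,\qquad n_i=0\ \text{ for } i\geq r.
\end{equation}
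Let $Z\subset\Ps^2$ be the finite scheme, supported in $\{P_1,\dots,P_m\}$, whose
ideal at $P_i$ is $(b-c,x^{n_i})$.

\begin{Lem}\label{LemGen}
The sheaf $\cI_Z(r)$ is globally generated, and $H^0(\cI_Z(r))$ contains $x^r$,
$x^{r-1}y$ and $x^{r-1}z$.
\end{Lem}
\begin{proof}
The second assertion holds because $n_i\leq r-1$. The scheme $Z$ meets the line
$x=0$ in at most $r-1$ reduced points. Its residual scheme is obtained by
lowering each positive $n_i$ by one, and so satisfies the bounds
$n_i\leq\max(r-i,0)$ with $r-1$ in place of $r$. For $r=1$ these bounds force
$Z$ to be empty. By Lemma~\ref{LemHorace} and induction on $r$ we get
$H^1(\cI_Z(r-2))=0$. Also $H^2(\cI_Z(r-3))=H^2(\cO(r-3))=0$. Hence $\cI_Z$ is
$(r-1)$-regular, and the first assertion follows.
\end{proof}

For $G\in H^0(\cI_Z(r))$ set $a:=x^kG$, and let $X_G$ be the surface
\begin{equation}\label{eqX}
(w+b)(w+c)=aw.
\end{equation}
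This is a double plane with branch curve \eqref{eqConic}.

\begin{Lem}\label{LemSing}
For general $G$ the surface $X_G$ has only singularities of type $A$, and
\[ \mu(X_G)=m(j+k+l-3)+\sum_i n_i. \]
\end{Lem}
\begin{proof}
The surface does not pass through the vertex of $\Ps(1,1,1,m)$. Since
$x^r\in H^0(\cI_Z(r))$, Bertini's theorem shows that it is smooth where
$xw\neq0$.

Suppose that $x=0$. As $k\geq2$, a singular point satisfies $w+b=w+c=0$. There
is one such point above each $P_i$, and there $w=-b(P_i)\neq0$. The functions
$u=w+b$, $v=w+c$ and $x$ are local coordinates. By Lemma~\ref{LemGen} we can
write $G=\alpha(u-v)+\gamma x^{n_i}$ with $\gamma(P_i)\neq0$. Then \eqref{eqX}
becomes
\[ uv=x^k\bigl(w\alpha(u-v)+w\gamma x^{n_i}\bigr). \]
Since $n_i<k$, this has type $A_{k+n_i-1}$ by Lemma~\ref{LemLocal}.

Suppose that $w=0$ and $x\neq0$. Write \eqref{eqX} as $wv+bc=0$, where now
$v:=w+b+c-a$. A singular point satisfies $b+c-a=0$, $bc=0$ and $d(bc)=0$. We may
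add a general multiple of $x^m$ to $a$. So $b+c-a$ is non-zero at the finitely
many singular points of the reduced curve $bc=0$ in the chart $x\neq0$. Only the
lines $y=0$ and $z=0$, the possible multiple components of $bc=0$, remain.

On the line $y=0$ the form $b+c-a=c-a$ does not vanish at the point $x=0$. For
general $G$ it therefore has $m$ simple zeros. At each of them $w,v,y$ are local
coordinates and the equation is $wv+y^j\cdot\mathrm{unit}=0$. This gives $m$
points of type $A_{j-1}$. In the same way the line $z=0$ gives $m$ points of
type $A_{l-1}$.
\end{proof}

\begin{Prop}\label{PrpDouble}
For very general $G$ we have
\[ \rho(X_G)=1+\nu+m(j+k+l-3)+\sum_i n_i. \]
\end{Prop}
\begin{proof}
Work in the chart $x=1$ and set
\[ V:=\{(y,z,w)\in\A^3\colon w\,bc\,(w^2-bc)\neq0\},\qquad
\iota(y,z,w):=(y,z,bc/w). \]
Then $\iota$ is a fixed point free involution of $V$. The function
\[ f:=\frac{(w+b)(w+c)}{w}=w+\frac{bc}{w}+b+c \]
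is invariant, and $(y,z,f)$ identifies $U=V/\iota$ with the open subset of
$\A^3$ on which $bc\,((f-b-c)^2-4bc)\neq0$. By Lemma~\ref{LemGen}, the space
spanned by $f$ and $H^0(\cI_Z(r))$ contains $1,y,z,f$, so it embeds $U$. A
general hyperplane section is $f=G$. Thus $U_H$ is an open subset of the
$(y,z)$-plane, $V_H=X_G\cap V$, and $\iota$ restricts to the covering involution
of $X_G$. Corollary~\ref{CorRho} applies, and the sequence \eqref{eqCl} is
$\iota$-equivariant.

The invariant part of $\Cl(X_G)\otimes\Q$ comes from $\Ps^2$ and has dimension
one. We compute the anti-invariant part from \eqref{eqCl}. The curves in
$X_G\setminus V$ are the following:
\begin{itemize}
\item the two curves $w=-b$ and $w=-c$ above the line $x=0$;
\item the two distinct curves $w=0$ and $w=a-b-c$ above each of the $\nu$
components of $bc=0$;
\item the components of the ramification curve.
\end{itemize}
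The involution interchanges the curves in each of the $\nu+1$ pairs and fixes
the other curves. So the anti-invariant part of the middle term of \eqref{eqCl}
has dimension $\nu+1$.

The space $E(V)$ is spanned by $w$, the irreducible factors of $bc$, and the
irreducible factors of $w^2-bc$. The factors of $bc$ are invariant. A factor $g$
of $w^2-bc$ is either $w^2-bc$ itself or, if $bc$ is a square, $w\pm\sqrt{bc}$.
In both cases $g^2/w^{\deg_wg}$ is invariant. Hence $E(V)$ is spanned by $w$ and
invariant elements. The class of $w$ is not invariant, since $w^2/bc$ is not
constant. So the anti-invariant part of $E(V)$ has dimension one.

It follows that $\dim\Cl(X_G)\otimes\Q=1+\nu$. Now apply Lemma~\ref{LemSing}.
\end{proof}

\begin{Exa}
Take $m=3$ and $k=2$, so that $X_G$ is a $K3$ surface and $Z$ is empty. For
$j=l=1$ the proposition gives $\rho=8$, and for $j=l=3$ it gives $\rho=18$. Modulo
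$\mathrm{GL}_3$, the triples $(a,b,c)$ of these two shapes depend on
$5+8+8-9=12$ and $5+3+3-9=2$ parameters. In both cases this equals $20-\rho$.
\end{Exa}

\begin{proof}[Proof of Theorem~\ref{ThmDouble}]
Fix $k$. By \eqref{eqni}, the sum $\sum n_i$ can be any integer between $0$ and
\[ N_k:=\sum_{i=1}^{r-1}\min(k-1,r-i). \]
Move $(j,l)$ from $(1,1)$ to $(m,m)$, raising one entry by one at a time. Each
step raises $1+\nu+m(j+k+l-3)$ by $m$ or by $m-1$. Hence, if $N_k\geq m-1$,
Proposition~\ref{PrpDouble} realizes every integer in the interval
\[ I_k:=[\,5+m(k-1),\ 2+m(2m+k-2)\,]. \]

For $k=3$ we have $N_3=2m-9\geq m-1$, and $I_3=[2m+5,\,2m^2+m+2]$.

Next let $s:=s(m-1)$, $r:=s+1$ and $k:=m-r$. Since $m\geq10$ we have
$\binom{\lfloor m/2\rfloor}{2}\geq m-1$. Hence $r\leq m/2\leq k$, and
$N_k=\binom r2\geq m-1$. The left endpoint of $I_k$ is less than $2m^2$, and its
right endpoint is $3m^2-3m+2-ms$.

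Finally, Lemma~\ref{LemSmall} realizes all integers in $[1,2m+4]$. These three
intervals cover the range in the theorem.
\end{proof}

\section{Surfaces with rational double points}\label{SecRDP}
Fix $d\geq5$ and set $g:=\binom{d-1}{2}$. We need nodal plane curves with a
prescribed number of nodes on a conic. We obtain them by Severi's method of
smoothing some of the nodes of a union of lines.

\begin{Lem}\label{LemCurve}
Let $0\leq\delta\leq g$ and $0\leq t\leq\min(\delta,d-2)$. There exist an
irreducible plane curve $F=0$ of degree $d$, with $\delta$ nodes and no other
singular points, and a conic $Q=0$ passing through exactly $t$ of these nodes.
\end{Lem}
\begin{proof}
Choose general points $p_0,\dots,p_{t+1}$ on a smooth conic $Q=0$. For
$1\leq i\leq t+1$ let $L_i$ be the line through $p_{i-1}$ and $p_i$. Let
$L_{t+2},\dots,L_d$ be general lines. The union $F_0=0$ of these $d$ lines has
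only nodes, and the nodes on the conic are $p_1,\dots,p_t$.

Let $Z$ be the union of the first infinitesimal neighborhoods of $p_1,\dots,p_t$
and of the remaining nodes, taken reduced. Set $Z_1:=Z$, and let $Z_{i+1}$ be the
residual scheme of $Z_i$ with respect to $L_i$. Then $Z_d$ is empty. The scheme
$Z_i\cap L_i$ consists of the $d-i$ points $L_i\cap L_h$ with $h>i$, of which
$p_i$ is doubled if $i\leq t$, and of the reduced point $p_{i-1}$ if
$2\leq i\leq t+1$. So its length is at most $d-i+2$. By Lemma~\ref{LemHorace} and
descending induction, $H^1(\cI_{Z_i}(d-i+1))=0$ for all $i$. In particular
$H^1(\cI_Z(d))=0$.

Let $\Lambda$ be the vector space of forms of degree $d$ that are singular at
$p_1,\dots,p_t$, and let $\Sigma$ be the set of the remaining nodes. We have
shown that the evaluations at the points of $\Sigma$ are linearly independent on
$\Lambda$. Fix an affine chart containing all the nodes. For $F\in\Lambda$ close
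to $F_0$ and $q\in\Sigma$, the polynomial $F$ has a unique critical point near
$q$, and this point is non-degenerate. Let $c_q(F)$ be the critical value. The
differential of $c_q$ at $F_0$ is evaluation at $q$. Hence $(c_q)_{q\in\Sigma}$
is a submersion at $F_0$.

Exactly $g$ nodes of $F_0$ lie off $L_d$, and $p_1,\dots,p_t$ are among them.
Choose a subset $\Sigma'\subset\Sigma$ of $\delta-t$ nodes off $L_d$. There are
forms $F\in\Lambda$ arbitrarily close to $F_0$ such that $c_q(F)=0$ precisely for
$q\in\Sigma'$. If $F$ is close enough, the curve $F=0$ has exactly $\delta$
singular points, all of them nodes, and exactly $t$ of them lie on the conic.

Suppose that such curves arbitrarily close to $F_0$ were reducible. Passing to
the limit of a sequence of factorizations, we would split the lines into two
non-empty sets such that every intersection point of lines from different sets
persists. One of these points lies on $L_d$. But all nodes on $L_d$ have been
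smoothed, a contradiction.
\end{proof}

\begin{Prop}\label{PrpRDP}
Let $F$ and $Q$ be as in Lemma~\ref{LemCurve}, and let $2\leq k\leq d-2$. Let $R$
and $R'$ be very general forms in $x,y,z,w$ of degrees $d-k-2$ and $d-k-1$. Then
the surface $X\subset\Ps^3$ given by
\[ F(x,y,z)=w^k(QR+wR') \]
has only singularities of type $A$, and $\rho(X)=1+(k-1)\delta+t$.
\end{Prop}
\begin{proof}
These surfaces are the general members of a linear system containing $w^{d-1}\ell$
for every linear form $\ell$. This system embeds $V=\{w\neq0\}\cong\A^3$, so $X$
is smooth on $V$. It is also smooth at the smooth points of the curve $F=w=0$.

At a node choose local coordinates $u,v$ on the plane such that $F=uv$. If the
node is not on the conic, then $QR+wR'$ is a unit and the singularity has type
$A_{k-1}$. If it is on the conic, then $Q\in(u,v)$ and $R'$ is a unit, and
Lemma~\ref{LemLocal} with $n=1$ gives type $A_k$. Hence $\mu(X)=(k-1)\delta+t$.

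The curve $X\setminus V$ is irreducible and $E(V)=0$. Apply
Corollary~\ref{CorRho} with $\iota$ the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRDP}]
We have $3\binom{d-1}{3}=(d-3)g$. So we must write each integer $M$ with
$0\leq M\leq(d-3)g+d-2$ as $(k-1)\delta+t$, with $k,\delta,t$ as above.

If $M\leq1$, take $k=2$, $\delta=M$ and $t=0$. If $2\leq M\leq2g$, take $k=3$,
$\delta=\lfloor M/2\rfloor$ and $t=M-2\delta$. If $M>2g$, take
\[ k=d-2,\qquad \delta=\min\bigl(g,\lfloor M/(d-3)\rfloor\bigr),\qquad
t=M-(d-3)\delta. \]
In the last case $M>(d-1)(d-2)$, and hence $0\leq t\leq d-2\leq\delta$.
\end{proof}

\section{Smooth surfaces}\label{SecSmooth}
Fix $d\geq4$ and set $e:=d-1$.

\begin{Def}
Let $\lambda_1\geq\dots\geq\lambda_n>0$ be a partition with $n\geq1$. Set
$\lambda_{n+1}:=0$ and $|\lambda|:=\sum\lambda_i$. An index $0\leq i\leq n$ is a
\emph{corner} if $i=0$ or $\lambda_{i+1}<\lambda_i$. We call $\lambda$
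\emph{$e$-bounded} if $i+\lambda_{i+1}\leq e$ for every corner $i$.
\end{Def}

\begin{Prop}\label{PrpSmooth}
For every $e$-bounded partition $\lambda$ there is a smooth surface of degree $d$
with Picard number $|\lambda|+1$.
\end{Prop}
\begin{proof}
Choose pairwise non-proportional linear forms $l_1,\dots,l_n$ in $x,y$, and
pairwise non-proportional linear forms $m_1,\dots,m_{\lambda_1}$ in $z,w$. Set
$L_i:=l_1\cdots l_i$ and $M_j:=m_1\cdots m_j$. Let $I$ be the ideal generated by
the forms $L_iM_{\lambda_{i+1}}$, where $i$ runs over the corners. These have
degree at most $d-1$, and they include $M_{\lambda_1}$ and $L_n$. The zero set of
$I$ is the union of the $|\lambda|$ lines
\[ \ell_{ij}\colon\ l_i=m_j=0,\qquad 1\leq i\leq n,\quad 1\leq j\leq\lambda_i. \]
Let $X$ be defined by a very general element of $I_d$.

By Bertini's theorem, $X$ is smooth away from these lines. At the point $z=w=0$
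of $\ell_{ij}$ the differential of $L_n$ is non-zero. At the point $x=y=0$ of
$\ell_{ij}$ the differential of $M_{\lambda_1}$ is non-zero. At each other point
of $\ell_{ij}$ these two differentials are independent, so being singular there
is a condition of codimension two on $I_d$. Hence $X$ is smooth.

Let $V:=\Ps^3\setminus\{L_n=0\}$. This is the complement of $n-1$ planes in
$\A^3$, so $\dim E(V)=n-1$. Since $n\leq d-1$ and $I_d$ contains all multiples of
$L_n$ of degree $d$, the system $I_d$ embeds $V$.

We count the curves in $X\setminus V$. On the plane $l_i=0$ the system $I_d$
restricts to $M_{\lambda_i}$ times a linear system $J$ of curves of degree
$d-\lambda_i$. Let $h<i$ be the corner with $\lambda_{h+1}=\lambda_i$. The forms
$L_h$ and $M_{\lambda_1}/M_{\lambda_i}$ are non-zero and coprime on this plane,
and both have degree less than $d-\lambda_i$. The system $J$ contains all their
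multiples of degree $d-\lambda_i$. So $J$ has no fixed component and defines a
birational map. Its general member is therefore irreducible. It differs from the
lines $\ell_{ij}$, and from the line $x=y=0$ in which any two of the planes meet.

Thus $X\setminus V$ has $|\lambda|+n$ components. Corollary~\ref{CorRho} gives
$\rho(X)=|\lambda|+n-(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSmooth}]
The value $\rho=1$ occurs by the Noether--Lefschetz theorem. Let $s:=s(e-1)$ and
$s\leq u\leq e$. Consider a non-empty partition consisting of $e-u$ parts equal
to $e$, followed by a partition contained in $(u,u-1,\dots,1)$. It is
$e$-bounded: the corner $0$ satisfies $\lambda_1\leq e$, and any other corner has
$i\geq e-u$ and $\lambda_{i+1}\leq e-i$.

The second partition can have any size between $0$ and $u(u+1)/2$, and
$u(u+1)/2\geq e-1$. As $u$ varies, $|\lambda|$ therefore takes every value between
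$1$ and $(e-s)e+e-1$. By Proposition~\ref{PrpSmooth}, every $\rho$ with
$2\leq\rho\leq e(e-s+1)=(d-1)(d-s)$ occurs.
\end{proof}

\begin{Exa}
Double planes with branch curve of degree $200$ have $h^{1,1}=29702$, and
Theorem~\ref{ThmDouble} realizes every Picard number up to $28302$. Surfaces of
degree $100$ in $\Ps^3$ have $h^{1,1}=646900$. Theorem~\ref{ThmRDP} realizes
every Picard number up to $470646$, and Theorem~\ref{ThmSmooth} realizes every
Picard number up to $8514$ on a smooth surface.
\end{Exa}

\end{document}
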